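# Optimal spin squeezing without infinite-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quench of the Ising model with $1/r^\alpha$ couplings in $D$ dimensions squeezes $N$ spins to $\xi^2\sim N^{-2/3}$, but this scaling is lost for $\alpha>2D/3$ and in systems with boundaries. We prove that uniform rotations of the spins remove both restrictions. For every $\alpha$, with open or periodic boundaries, they asymptotically attain the smallest squeezing parameter of any $N$-spin state, which is $2/N$ for even $N$. The time required is $N^{\min(\alpha-D,2)/D+o(1)}$, and this exponent is optimal for $\alpha\le D$. These results follow from a theorem for general coupling graphs: global pulses reproduce any collective polynomial Hamiltonian on the entire Dicke manifold, with error below any fixed inverse power of $N$, in a time that exceeds the inverse spin-wave gap by only a factor $N^{o(1)}$.

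---

Distance-independent interactions confine a polarized spin ensemble to the permutation-symmetric (Dicke) manifold, where strong entanglement is easy to design. Single-axis twisting gives a squeezing parameter $\xi^2\sim N^{-2/3}$, and countertwisting gives Heisenberg scaling, $\xi^2\sim N^{-1}$ [1,2]. Interactions that decay with distance drive the state out of this manifold. Foss-Feig, Gong, Gorshkov and Clark [3] worked out the consequences for a power-law Ising quench. In a homogeneous system the exponent $-2/3$ survives up to $\alpha=2D/3$, and then rises to zero at $\alpha=D$. With open boundaries, $\xi^2$ saturates at a size-independent value for every $\alpha>0$.

A standard remedy is to protect the Dicke manifold by the gap of a Heisenberg interaction [4], which pulses can generate from Ising couplings [5]. Exchange interactions also support scalable squeezing in XXZ models on lattices and networks [6–8]. The closest earlier work is that of Koyluoglu *et al.* [9], extended in Ref. [10]. They use spin-wave theory and semiclassical simulations, including simulations of open and diluted lattices. They predict that gap-protected countertwisting approaches its infinite-range value $\xi^2\approx3.9/N$, in a time $N^{\min(\alpha-D,2)/D}\ln N$ when $\alpha>D$. These predictions come without error bounds. The distinction matters because a Heisenberg-limited variance is of order one, so an error that is merely small per spin can overwhelm it. Rigorous protocols for related tasks use individual addressing [11] or ancillas and measurements [12].

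Here we keep the Hamiltonian of Ref. [3], allow global rotations, and prove that the best squeezing permitted by quantum mechanics can be reached asymptotically. The construction has three parts. Fast pulses turn the Ising interaction into a Heisenberg interaction. A weak anisotropy is then switched on and off smoothly, so that the spin waves it creates are reabsorbed and a collective twist remains. Finally, twists of different strengths and axes are combined to cancel the collective corrections order by order. The main difficulty is that the anisotropy has a total norm nearly $N$ times the gap, and the gap itself can be far below the interaction energy of one spin. We control this regime to all orders by using the random-transposition process on the coupling graph.

*Model and formalism.*—Consider

$$H=\sum_{i<j}J_{ij}\,\sigma_i^z\sigma_j^z,\qquad J_{ij}=J_{ji}\ge0. \tag{1}$$

A *pulse sequence* consists of forward evolutions under $H$, separated by instantaneous rotations that act identically on all spins. Let $\mathbf S=\frac12\sum_i\boldsymbol\sigma_i$, and let $P$ project onto the Dicke manifold. We use the Wineland parameter [2],

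$$\xi^2=N\min_{\mathbf n\perp\langle\mathbf S\rangle}\frac{\operatorname{Var}(\mathbf n\cdot\mathbf S)}{|\langle\mathbf S\rangle|^2},$$

where $\mathbf n$ is a unit vector.

Let $\lambda$ and $\bar\lambda$ be the maximum and the mean of $\sum_jJ_{ij}$ over $i$. Let $g$ be the second-smallest eigenvalue of the graph Laplacian, $(Lf)_i=\sum_jJ_{ij}(f_i-f_j)$. We assume only that, for a fixed $c_0$,

$$0<\lambda\le(\ln N)^{c_0}\bar\lambda,\qquad \lambda\le N^{c_0}g. \tag{2}$$

**Theorem 1.** *Let $h=Nf(\mathbf S/N)$ be Hermitian, where $f$ is a polynomial in noncommuting variables with bounded degree and coefficients. Fix $\epsilon,r>0$. For all large $N$ and all $|\theta|\le\ln N$, there is a pulse sequence $U$ with duration at most $N^\epsilon/g$ and at most $N^\epsilon(\lambda/g)^2$ pulses such that, up to a global phase,*

$$\big\|(U-e^{-i\theta h})P\big\|\le N^{-r}. \tag{3}$$

Elementary perturbation theory would require the total norm of the anisotropy to lie below $g$, which costs a further factor of $N$ in time. Our proof uses a dressing transformation, as in Refs. [13,14]. Those works rely on spatial locality and a gap that stays open as $N$ grows, and neither is assumed here.

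*Scaling of squeezing at arbitrary range.*—Let $\xi^2_{\min}$ be the infimum of $\xi^2$ over all states of $N$ spins. For even $N$, $N\xi^2_{\min}\to2$, the value approached by the states of Ref. [15]. For odd $N$, it tends to a constant below $2.9$.

**Theorem 2.** *Assume (2) and fix $\epsilon>0$. For all large $N$, a pulse sequence with the cost stated in Theorem 1 takes the $x$-polarized product state to a state with*

$$\xi^2\le(1+\epsilon)\,\xi^2_{\min},\qquad|\langle\mathbf S\rangle|\ge c_\epsilon N, \tag{4}$$

*where $c_\epsilon>0$. Another such sequence gives quantum Fisher information $4\operatorname{Var}S_y\ge(1-\epsilon)N^2$.*

Both theorems are proved in the supplemental material. For comparison, the ideal limits of the protocol of Ref. [9] are $\xi^2\approx3.9/N$ and Fisher information $N^2/1.56$.

Now take $J_{ij}=|\mathbf r_i-\mathbf r_j|^{-\alpha}$ on a cube of $N$ lattice sites, with open or periodic boundaries. Both $\lambda$ and $\bar\lambda$ are of order $N^{1-\alpha/D}$ for $\alpha<D$, of order $\ln N$ at $\alpha=D$, and of order one for $\alpha>D$. Lowering couplings cannot raise $g$. Comparison with the complete graph of weight $\min J_{ij}$, and with the nearest-neighbor graph, therefore gives

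$$g\ge c\max\big(N^{1-\alpha/D},N^{-2/D}\big). \tag{5}$$

Thus (2) holds for every $\alpha$, and (4) is reached in time $N^{\min(\alpha-D,2)/D+o(1)}$.

For $\alpha\le D$, this time exponent cannot be improved even with arbitrary site-dependent fields. The argument is of the Lieb–Robinson type used in Refs. [16,17]. Start from a pure product state $|\Psi\rangle$, and let $\sigma_j^-$ be the ladder operator that annihilates its $j$th factor. Put $C_i(t)=\max_{\mathbf n}\|[\mathbf n\cdot\boldsymbol\sigma_i(t),\sigma_j^-]\|$. Single-spin rotations do not change $C_i$, so the Heisenberg equations give

$$C_i(t)\le2\delta_{ij}+2\int_0^t\sum_kJ_{ik}(C_i+C_k)\,dt'.$$

Hence $\sum_iC_i\le2e^{4\lambda t}$. Since $\sum_j\sigma_j^+\sigma_j^-\ge1-|\Psi\rangle\langle\Psi|$, every component of $\mathbf S$ satisfies

$$\operatorname{Var}(\mathbf n\cdot\mathbf S)\le\sum_j\|[\sigma_j^-,\mathbf n\cdot\mathbf S(t)]\|^2\le Ne^{8\lambda t}.$$

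The uncertainty relation now gives $\xi^2\ge e^{-8\lambda t}/4$. Squeezing by any power of $N$ therefore takes time at least of order $\ln N/\lambda$, which is $N^{\alpha/D-1+o(1)}$ for $\alpha\le D$.

In terms of the exponents $\xi^2=N^{\nu+o(1)}$ and $t=N^{\mu+o(1)}$, the comparison with Ref. [3] is as follows.

| Range | Quench, periodic: $(\nu,\mu)$ | Quench, open: $\nu$ | Global pulses, either boundary: $(\nu,\mu)$ |
|---|---|---|---|
| $0<\alpha<2D/3$ | $(-2/3,\ \alpha/D-2/3)$ | $0$ | $(-1,\ \alpha/D-1)$ |
| $2D/3<\alpha<D$ | $(2\alpha/D-2,\ 0)$ | $0$ | $(-1,\ \alpha/D-1)$ |
| $\alpha>D$ | $(0,\ 0)$ | $0$ | $(-1,\ \min(\alpha-D,2)/D)$ |

*Effects of inhomogeneity.*—The saturation found in Ref. [3] arises because $\sum_jJ_{ij}$ varies near a boundary, so that different spins twist at different rates. In the present protocol the exchange interaction averages these rates. The leading twist depends only on $\bar\lambda$, and the remaining dependence on geometry is canceled without being computed. The pulse sequence can therefore be written down from $N$, $\lambda$, $\bar\lambda$ and a lower bound on $g$.

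In particular, the spins may occupy an arbitrary subset of a cube with fixed positive filling fraction. The bound $g\ge cN^{1-\alpha/D}$ and the upper bounds on $\lambda$ still hold. We also have $\bar\lambda\ge c\max(N^{1-\alpha/D},1)$, since a fixed fraction of the spins have a neighbor within a bounded distance. The last column of the table thus applies to every such arrangement when $\alpha\le D+2$.

*Implications for experimental systems.*—Global pulses of this kind have been used to engineer spin interactions between polar molecules [18]. For $\alpha\le D$, a range accessible to trapped ions, our construction needs only $N^{o(1)}$ pulses. The proof also applies if $\sigma^z_i\sigma^z_j$ is replaced by $\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y$, because it needs only a nonzero isotropic part and a nonzero uniaxial anisotropy.

The theorems are asymptotic. They assume ideal pulses, an accurately known $\bar\lambda$, and no decoherence. Their constants grow rapidly as $\epsilon\to0$, and we make no claim of an advantage at present system sizes.

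*Outlook.*—Under global control, neither the interaction range nor the boundary limits the attainable squeezing, and for $\alpha\le D$ the best time exponent is now determined. Two questions remain. Our overhead is $N^{o(1)}$, whereas Ref. [9] predicts a logarithm for its protocol, and it would be useful to know whether a logarithm suffices for (4). For $\alpha>D$, we attain the time exponent predicted there, but do not know whether global pulses can lower it.

## Supplemental material

We first show that pulses realize a slowly perturbed Heisenberg model. We then bound the leakage from the Dicke manifold, cancel the collective errors, and construct the collective protocol for Theorem 2.

Choose units with $g=1$ and put $\Lambda=\lceil\lambda\rceil$. Since $g\le2\lambda$, $\Lambda$ is comparable to $\lambda$. Fix an expansion order $p$ and a small parameter $s$ with $1/s$ an integer. Eventually $s$ will be of the order of a small negative power of $N$, and $p$ will be large.

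We write $a\lesssim b$ for $a\le C(\ln N)^Cb$, where $C$ may depend on $p$ but not on $N$ or $s$. We write $U\approx U'$ if, up to a phase, $\|U-U'\|\lesssim N^cs^{p-c}$ with $c$ independent of $p$. Multiples of the identity are dropped from Hamiltonians.

Every expansion coefficient below is a sum $A=\sum_Qa_QQ$ of Pauli strings, each acting on a bounded number of sites. Define

$$\|A\|_1=\sum_Q|a_Q|,\qquad\rho_A(i)=\sum_{Q\ni i}|a_Q|.$$

Call $A$ *tame* if $\rho_A\lesssim1$ at every site. For example, $H/\Lambda$ is tame. Rotations and commutators of tame operators are tame. A traceless tame $A$ satisfies $\|A\|\lesssim N$ and $\|[A,B]\|_1\lesssim\|B\|_1$.

For a pair of sites $e$, let $\pi_e$ be the swap, and set

$$H_0=\sum_eJ_e(1-\pi_e),\qquad\nabla_eA=\pi_eA\pi_e-A,\qquad\mathcal LA=-\sum_eJ_e\nabla_eA.$$

Because $\pi_eP=P$,

$$H_0AP=(\mathcal LA)P. \tag{S1}$$

We write $\bar A$ for the average of $A$ over all permutations of the sites, and call permutation-invariant operators *collective*. Collective operators commute with $P$. Rotation-invariant operators act on the Dicke manifold as scalars, by Schur's lemma.

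### Series expansion of pulse sequences

The first lemma is a standard commutator estimate (compare Ref. [19]). The second is a form of concatenated decoupling [20].

**Lemma 1.** *Let $h_n(u)$ be Hermitian, piecewise continuous and uniformly tame for $u\in[0,1]$. The evolution generated by $\sum_{n=1}^ps^nh_n(u)$ differs from $\exp(-i\sum_{n=1}^ps^n\Omega_n)$ by $\lesssim Ns^{p+1}$. Here the $\Omega_n$ are the coefficients of the formal Magnus series, and they are tame.*

*Proof.* The Magnus coefficients up to time $u$ are integrals of nested commutators, so they are tame. Let $\Omega(u)$ be the truncated series. The unitary $e^{-i\Omega(u)}$ is generated by $\int_0^1e^{-iv\Omega}(\partial_u\Omega)e^{iv\Omega}dv$, which agrees with the given Hamiltonian through order $s^p$. The Taylor remainder consists of nested commutators of tame operators conjugated by unitaries, so its norm is $\lesssim Ns^{p+1}$. Duhamel's formula finishes the proof. ∎

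For piecewise constant $h_n$, this is the Baker–Campbell–Hausdorff formula with the same remainder.

**Lemma 2.** *Let $X=\exp(-i\sum_{n=1}^ps^nh_n)$ with Hermitian tame $h_n$. A product of a bounded number $q$ of globally rotated copies of $X$, the first being $X$ itself, is $\approx\exp(-i\sum_{n=1}^ps^nI_n)$. Each $I_n$ is tame and rotation invariant, and $I_1$ is $q$ times the rotational average of $h_1$. The rotations depend only on $p$ and the maximal string size.*

*Proof.* Operators on $k$ sites contain only angular momenta $l\le k$. Averaging over $z$ rotations by multiples of $2\pi/(k+1)$ projects onto their zero-weight components. Between two such averages, insert a $y$ rotation whose cosine is a root of the $l$th Legendre polynomial. The resulting map annihilates angular momentum $l$.

Composing these maps for $l=1,\dots,k$ expresses the rotational average as an equal-weight average over a finite list of rotations. Left multiplication of the list makes its first member the identity.

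Suppose the exponent of $X$ is invariant below order $n$, and multiply the copies of $X$ over such a list. Through order $n$, all commutator terms involve only invariant operators. The remaining term of order $n$ is a multiple of the rotational average of $h_n$. Induction on $n$, with Lemma 1, proves the claim. ∎

Fix a smooth function $b\ge0$ on $[0,1]$ that has integral one and vanishes near both ends.

**Lemma 3.** *For $0\le\eta\le1$, there is a pulse sequence $U(s)$, with duration $O(1/s)$ and $O(\Lambda^2/s^4)$ pulses, that is $\approx$ the evolution over $0\le t\le1/s$ under*

$$-H_0+V(st),\qquad V(x)=\sum_{n=2}^ps^nV_n(x),\qquad V_2=\eta\,b(x)H/\Lambda. \tag{S2}$$

*The $V_n$ are Hermitian and independent of $s$. They and their $x$ derivatives are tame, and they are rotation invariant near $x=0$ and $x=1$.*

*Proof.* Divide the evolution into $\Lambda^2/s^4$ steps of length $\Delta=s^3/\Lambda^2$. Put $\zeta=\Lambda\Delta$, so that $\zeta^2=\Delta s^3$.

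The rotational average of $H$ is $-\frac23H_0$. Apply Lemma 2 to $e^{-3i\Delta H/2q}$, with $\zeta$ as the small parameter. In the step starting at $x=st$, follow this product by $e^{-i\Delta s^2V_2(x)}$, which is a forward evolution under $H$. By Lemma 1 the step has exponent

$$-i\Delta\big[-H_0+s^2V_2(x)+O(s^3)\big],$$

where $O(s^3)$ is a polynomial in $s$ with tame coefficients. Indeed, each further term contains at least two powers of $\zeta$.

The Magnus exponent of (S2) over the same step is $-i\Delta[-H_0+V(x)+\cdots]$. The omitted commutator terms carry an extra factor $s^3$, and the terms from Taylor expanding $V$ within the step carry an extra factor $s^4$. Their coefficients are tame. Matching the two exponents therefore determines each $V_n$ from lower orders, through commutators and derivatives.

Where $b$ vanishes identically, every ingredient is rotation invariant. The error per step is $\lesssim Ns^{p+1}$, and these errors add. ∎

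### Analysis of the leakage terms

Define the resolvents $G=(1+L)^{-1}$ and $\mathcal G=(1+\mathcal L)^{-1}$. The matrix $G$ is symmetric and stochastic. The map $e^{-t\mathcal L}$ averages over the permutation obtained by swapping each pair $e$ at rate $J_e$. Each site then performs the random walk generated by $-L$, so

$$\rho_{e^{-t\mathcal L}A}\le e^{-tL}\rho_A,\qquad\rho_{\mathcal GA}\le G\rho_A, \tag{S3}$$

with equality when the coefficients of $A$ are nonnegative.

Call $Y$ a *source* if $G\rho_Y\lesssim1$, and call $A$ *regular* if $A=\mathcal GY$ for a source $Y$. Regular operators are tame, and tame operators are sources. If $A$ is regular, then $\mathcal LA=Y-A$ is a source. If $Y$ is a source, then $\bar Y$ is tame, since $G$ preserves the mean over sites.

We use the theorem of Caputo, Liggett and Richthammer [21]: on any finite weighted graph, this random-transposition process on the symmetric group has the same spectral gap as $L$. Consequently, if $\bar W=0$, the Euclidean norm of the coefficients of $e^{-t\mathcal L}W$ decays at least as fast as $e^{-t}$.

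**Lemma 4.** *For every source $F$ there is an anti-Hermitian regular $A$ with $(\mathcal LA)P=(F-\bar F)P$. The map $F\mapsto A$ is real-linear and commutes with global rotations.*

*Proof.* For a source $W$ with $\bar W=0$, write $\mathcal L^{-1}W=\int_0^\infty e^{-t\mathcal L}W\,dt$. There are at most $(4N)^k$ strings of size at most $k$, and $\|W\|_1\lesssim N$. The gap theorem therefore shows that times $t>(k+2)\ln N$ contribute $\lesssim1$ in $\|\cdot\|_1$. Together with (S3), this shows that $\mathcal L^{-1}$ preserves tameness.

Let $H_c$, $\mathcal L_c$ and $L_c$ be the analogues of $H_0$, $\mathcal L$ and $L$ for the complete graph with weights $1/N$, which also has gap one. Since $e^{-tL_c}\rho\le\rho+\operatorname{mean}\rho$, the same argument gives $\rho_{\mathcal L_c^{-1}W}\lesssim\rho_W+1$. Counting overlapping strings gives $\rho_{[H_c,B]}\lesssim\rho_B+\operatorname{mean}\rho_B$.

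Split $F-\bar F$ into its Hermitian and anti-Hermitian parts $W_h$ and $W_a$, and put

$$W=W_a+[H_c,\mathcal L_c^{-1}W_h].$$

This is an anti-Hermitian source with $\bar W=0$. By (S1) and $H_cP=0$, it satisfies $WP=(F-\bar F)P$.

Take $A=\mathcal L^{-1}W$. The identity $A=\mathcal GW+\mathcal L^{-1}\mathcal GW$ shows that $A$ is tame. Then $A=\mathcal G(W+A)$ shows that it is regular. ∎

Bounding each $\nabla_eA$ separately would cost a factor $\lambda/g$ at higher orders. The next two lemmas avoid this loss.

Every regular operator is a combination, with coefficients $\pm1,\pm i$, of four operators $\mathcal GY$ whose sources have $y_Q\ge N^{-k}$ on all nontrivial strings of size at most $k$. To see this, split the coefficients into four nonnegative parts and add $N^{-k}$ to each. For such an $A=\mathcal GY$, write $eQ=\pi_eQ\pi_e$ and define

$$\beta_{ij}=\sum_{Q\ni i,j}a_Q\quad(i\ne j),\qquad\beta_{ii}=0,\qquad\Phi_e(Q)=\frac{(a_{eQ}-a_Q)^2}{a_{eQ}+a_Q}.$$

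**Lemma 5.** *(a) If $f\ge0$ and $Gf\lesssim1$, then $G\beta f\lesssim1$. (b) The function $f_\Phi(i)=\sum_{Q\ni i}\sum_eJ_e\Phi_e(Q)$ satisfies $Gf_\Phi\lesssim1$.*

*Proof.* (a) Define $v$ from $Y$ as $\beta$ was defined from $A$. Summing $(1+\mathcal L)A=Y$ over strings that contain two given sites yields the matrix identity

$$\beta+L\beta+\beta L+2L'=v,$$

where $L'$ is the Laplacian with weights $J_{ij}\beta_{ij}$. The term $2L'$ corrects for the swap of the two given sites and cancels the diagonal of $L\beta+\beta L$. With $u=Gf$, so that $0\le u\lesssim1$, we obtain

$$G\beta f=Gvu-(1-G)\beta u-2GL'u.$$

The first two terms are $\lesssim1$ in magnitude, because the row sums of $v$ and $\beta$ are at most $k\rho_Y$ and $k\rho_A$.

For the last term, fix $i$ and put $\gamma_j=G_{ij}+1/N$. Then $\sum_j|(L\gamma)_j|\le2$, and

$$(GL'u)_i=\sum_{j<l}J_{jl}\beta_{jl}(\gamma_j-\gamma_l)(u_j-u_l).$$

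We have $\beta_{jl}\lesssim1$ and the two estimates

$$\sum_{j<l}J_{jl}\frac{(\gamma_j-\gamma_l)^2}{\gamma_j+\gamma_l}\le\langle\ln\gamma,L\gamma\rangle\le2\ln N,$$

$$\sum_{j<l}J_{jl}(\gamma_j+\gamma_l)(u_j-u_l)^2=2\langle\gamma,uLu\rangle-\langle L\gamma,u^2\rangle\lesssim1.$$

The second uses $Lu\le f$ and $\langle\gamma,f\rangle=u_i+\operatorname{mean}u$. The Cauchy–Schwarz inequality proves (a).

(b) The function $\kappa(a)=a\ln a$ satisfies

$$\kappa(a')-\kappa(a)-\kappa'(a)(a'-a)\ge\frac{(a'-a)^2}{2(a'+a)}.$$

Regarding the coefficients as functions of $Q$, we deduce

$$\tfrac12\sum_eJ_e\Phi_e\le\kappa'(a)\,\mathcal La-\mathcal L\kappa(a).$$

Since $N^{-k}\le a_Q\lesssim1$, we have $|\kappa'(a)|\lesssim1$ and $|\kappa(a)|\lesssim a$. Apply the positive map $\mathcal G$, and use $\mathcal La=y-a$ and $\mathcal{GL}=1-\mathcal G$. This gives $\mathcal G\sum_eJ_e\Phi_e\lesssim a+\mathcal Ga$. Summing over $Q\ni i$ and using (S3) proves (b). ∎

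**Lemma 6.** *(a) The commutator of a regular operator with a source is a source. (b) For fixed $n\ge2$, the sum $\sum_eJ_eB_{1,e}\cdots B_{n,e}$ is a source if each $B_{j,e}$ is obtained from $\nabla_eA_j$, with $A_j$ regular, by a fixed (possibly empty) sequence of commutators with regular operators.*

*Proof.* By multilinearity, assume that all the regular operators have the positive form above. Expand in strings and bound coefficients by their absolute values. Assign to each term the union $X$ of the supports of its factors. Let $f(i)$ be the total weight of the terms with $i\in X$.

Suppose we adjoin one more string, taken from a regular $A$ and required to meet $X$. The new weight function is $\lesssim f+\beta f$. The first term counts sites already in $X$, and the second counts newly added sites. By Lemma 5(a), adjoining preserves the property $Gf\lesssim1$. This proves (a).

For (b), include $e$ in $X$. Every string in $\nabla_eA$ meets $e$ and has coefficient at most $a_Q+a_{eQ}$ in magnitude. Moreover, $Q$ and $eQ$ add the same sites to $X$. For the first two gradient factors, use

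$$2|a_{eQ}-a_Q|\,|a'_{eQ'}-a'_{Q'}|\le\Phi_e(Q)(a'_{Q'}+a'_{eQ'})+\Phi'_e(Q')(a_Q+a_{eQ}).$$

The two terms are treated alike. In the first, start from the weight $J_e\Phi_e(Q)$ on the set $\operatorname{supp}Q\cup e=\operatorname{supp}Q\cup\operatorname{supp}eQ$. Its weight function is at most $2f_\Phi$, so Lemma 5(b) applies. Now adjoin the other gradient strings, and then the commutator strings from the inside out. Each meets the current set $X$, so the bound is preserved. ∎

**Lemma 7.** *The sequence of Lemma 3 satisfies*

$$U(s)P\approx\exp\Big[-i\Big(s\eta\bar H/\Lambda+\sum_{n=2}^ps^nh_n\Big)\Big]P, \tag{S4}$$

*where the $h_n$ are Hermitian, collective, tame and independent of $s$.*

*Proof.* Pass to the frame $e^A$, with $A=\sum_{n=2}^ps^nA_n(x)$ anti-Hermitian. The Hamiltonian becomes

$$\tilde H=e^{-A}(-H_0+V)e^A-is\,e^{-A}\partial_xe^A.$$

Use $\pi_ee^AP=e^{A+\nabla_eA}P$, and expand $e^{-A}e^{A+\nabla_eA}$ in a Dyson series. With $B_e(u)=e^{-uA}(\nabla_eA)e^{uA}$, this gives $\tilde HP=RP$, where

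$$\begin{aligned}R={}&e^{-A}Ve^A-\int_0^1e^{-uA}(\mathcal LA+is\,\partial_xA)e^{uA}du\\&+\sum_eJ_e\sum_{j\ge2}\int_{1>u_1>\dots>u_j>0}B_e(u_1)\cdots B_e(u_j)\,d^ju.\end{aligned}$$

The coefficient of $s^n$ is $F_n-\mathcal LA_n$, where $F_n$ depends only on $V$ and on the $A_j$ with $j<n$. In particular, $F_2=V_2$.

Suppose those $A_j$ and their $x$ derivatives are regular. By Lemma 6 and the product rule, $F_n$ and its derivatives are sources. Lemma 4 then supplies $A_n$, regular together with its derivatives, for which this coefficient acts on $P$ as $\bar F_n$. This completes the induction.

The Taylor remainder has norm $\lesssim N\Lambda s^{p+1}$. This follows as in Lemma 1, using $\|\nabla_eA\|_1\lesssim s^2$, $\sum_eJ_e\le N\Lambda$, and the unitarity of $e^{uA}$. Hence

$$\Big\|\Big(\tilde H-\sum_{n=2}^ps^n\bar F_n\Big)P\Big\|\lesssim N\Lambda s^{p+1}.$$

Since $P\tilde HP$ is Hermitian for all real $s$, each $\bar F_n$ may be replaced by its Hermitian part.

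Near $x=0$ and $x=1$, the construction is rotation invariant, so $e^A$ acts there on $P$ as a phase. By Duhamel's formula, the evolution on $P$ is therefore $\approx$ that generated by $\sum_ns^{n-1}\bar F_n(x)$ over $0\le x\le1$. Lemma 1 gives (S4). ∎

### Cancellation of the higher-order contributions

We now prove Theorem 1, using the ideas behind refocusing [22] and recursive product formulas [23].

Suppose that a family of pulse sequences acts on $P$, in the sense of $\approx$, as

$$X(s)=\exp\big[-i(s^dh+s^nh'+\cdots)\big],\qquad n>d\ge1,$$

with collective tame coefficients. The product in Lemma 2 acts on $P$ as a phase. Omitting its first factor therefore gives a pulse sequence for $X(s)^{-1}$ on $P$.

By Lemma 1, the exponent of $X(s/2)^{2^n}X(s)^{-1}$ has leading term $-i(2^{n-d}-1)s^dh$ and no other term through order $n$. After at most $p$ such steps we obtain $e^{\pm iq's^dh}$ for a fixed integer $q'\ge1$. The duration and the pulse count grow by bounded factors.

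Call $h$ *available* if the conclusion of Theorem 1 holds for it, for all $\epsilon,r>0$ and $|\theta|\le1$. By repetition, the conclusion then holds for $|\theta|\lesssim1$.

Apply the cancellation to (S4) with $\eta=|\theta|/q'$, and repeat the result $1/s$ times. This implements $e^{-i\theta\bar H/\Lambda}$ in time $O(s^{-2})$, with $O(\Lambda^2s^{-5})$ pulses and error $\lesssim N^cs^{p-c}$. Take $1/s=\lceil N^{\epsilon/6}\rceil$, and then take $p$ large. Thus $\bar H/\Lambda$ is available. Since $\bar H=2\bar\lambda S_z^2/(N-1)$ up to a constant, assumption (2) shows that $S_z^2/N$ is available. The components of $\mathbf S$ are available as pulses.

If $h$ and $h'$ are collective, tame and available, then so are $h+h'$ and $i[h,h']$. To see this, apply the same cancellation to $e^{-is\eta h}e^{-is\eta h'}$, with $d=1$, or to $e^{-is\eta h}e^{-ish'}e^{is\eta h}e^{ish'}$, with $d=2$. Then repeat the result $s^{-d}$ times. The additional cost is an arbitrarily small power of $N$.

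The identities

$$[S_z^2,S_+]=\{S_z,S_+\},\qquad\big[\{S_z,S_+\},S_+^k\big]=2kS_+^{k+1}$$

now generate the Hermitian and anti-Hermitian parts of $S_+^k/N^{k-1}$. Commutators with $S_-$ give every component of this rank-$k$ spherical tensor.

Every homogeneous polynomial in three commuting variables is a harmonic polynomial plus a multiple of the squared radius. On $P$, the operator $\mathbf S^2/N^2$ is a bounded scalar, and reordering factors produces only terms of lower degree. By induction on the degree, $Nf(\mathbf S/N)$ acts on $P$ as a constant plus a bounded combination of these tensors. This proves Theorem 1. ∎

### Construction of the collective protocol

Fix the parity of $N$, and identify the Dicke state $S_z=m$ with $e^{im\phi}/\sqrt{2\pi}$. This embeds the Dicke manifold in the state space of a rotor, whose wave functions are periodic for even $N$ and antiperiodic for odd $N$. Put $\hat m=-i\partial_\phi$, and let $H^k$ denote the Sobolev space of order $k$. We use the rotor Hamiltonians

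$$K_v=\tfrac12\{\hat m,v(\phi)\},\qquad w(\phi),\qquad\hat m^2/N,$$

where $v$ and $w$ are real trigonometric polynomials. The first transports wave functions unitarily along the flow $\dot\phi=v(\phi)$.

With $z=(2m+1)/(N+1)$, we have $S_+|m\rangle=\frac{N+1}2\sqrt{1-z^2}\,|m+1\rangle$. Replace $\hat m$ by $S_z$, and replace $e^{i\phi}$ by $\frac2{N+1}S_+(1+z^2/2)$, whose matrix elements are $1+O(z^4)$. Replace $e^{-i\phi}$ by the adjoint. Each rotor Hamiltonian $K$ then becomes a Hamiltonian $\tilde K$ covered by Theorem 1. Extending $\tilde K$ by zero, we have

$$\|(K-\tilde K)\psi\|\le CN^{-4}\|\psi\|_{H^5}.$$

Consider a rotor protocol with a fixed number of steps, each of duration at most $\ln N$. Require that it start within $O(N^{-2})$ of the polarized state, and that

$$\|\psi(t)\|_{H^5}\le CN^{5/2} \tag{S5}$$

throughout. By Duhamel's formula and Theorem 1, pulses reproduce it with error $O(N^{-3/2}\ln N)=o(1/N)$.

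Suppose the final rotor states are even in $\phi$ and converge in $C^\infty$ to $\psi$. Spin components have norm $N/2$, so an error $o(1/N)$ gives

$$\operatorname{Var}S_z\to\langle\hat m^2\rangle_\psi,\qquad\frac{2\langle S_x\rangle}N\to\langle\cos\phi\rangle_\psi,\qquad\frac{4\operatorname{Var}S_y}{N^2}\to\langle\sin^2\phi\rangle_\psi. \tag{S6}$$

By evenness, $\langle S_y\rangle$ and $\langle S_z\rangle$ are $o(1)$. If $\langle\cos\phi\rangle_\psi\ne0$, the mean spin is therefore tilted from the $x$ axis by $o(1/N)$, which does not affect the limiting transverse variance.

Call these functions $\psi$, and their $C^\infty$ limits, *reachable*. Call a function *flat* if it vanishes at $\phi=\pi$ together with all its derivatives.

*Step 1: a first reachable state.* By Stirling's formula, the amplitudes of the polarized state are $N^{-1/4}(f_0+f_1/N)(m/\sqrt N)$, up to $O(N^{-2})$ in norm. Here $f_0$ is a Gaussian and $f_1$ is an even polynomial times $f_0$. By Poisson summation, its wave function is, to the same accuracy,

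$$N^{1/4}(\hat f_0+\hat f_1/N)(\sqrt N\phi)\,\chi(\phi),$$

where $\chi$ is a smooth even cutoff, supported in $|\phi|<1$ and equal to one near zero.

In the coordinate $y=\tan(\phi/2)$, the flow of $K_{\sin}$ is the dilation $\dot y=y$. After time $\frac12\ln N$, the state therefore converges to a Gaussian in $y$, in the Schwartz topology. On the circle, this limit is an even flat function $\psi_*$ that is positive on $(-\pi,\pi)$.

Condition (S5) follows by evolving backward from the final state, using

$$e^{itK_{\sin}}\,\hat m\,e^{-itK_{\sin}}=\tfrac12\big(e^tK_{1-\cos}+e^{-t}K_{1+\cos}\big). \tag{S7}$$

*Step 2: all even flat states.* Steps of fixed duration with even $w$ approximate every smooth even phase. Steps with odd $v$ approximate every increasing odd diffeomorphism of the circle. For the latter, interpolate linearly from the identity and approximate the generating vector field by trigonometric polynomials that are piecewise constant in time. Both operations therefore preserve reachability.

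Suppose that a normalized even $\psi$ equals $\psi_*$ near $\pi$ and has no other zero. Matching the cumulative distributions of $|\psi_*|^2$ and $|\psi|^2$ defines such a diffeomorphism, and the remaining phase is smooth and even. Hence $\psi$ is reachable.

These functions are $C^\infty$-dense among normalized even flat functions. Indeed, one can splice in $\psi_*$ on a small neighborhood of $\pi$, remove other zeros by a generic small complex perturbation, and restore the norm away from $\pi$. Every normalized even flat function is therefore reachable.

*Step 3: removing the zero for even $N$.* Evolve under $K_{\sin}$ for time $\frac12\ln N$, apply $e^{-4i\hat m^2/N}$, and undo the first evolution. By (S7), the result is

$$W_N=e^{-iZ^2},\qquad Z=K_{1-\cos}+K_{1+\cos}/N.$$

On the span of $K_1,K_{\cos},K_{\sin}$, the map $[Z,\cdot\,]$ has eigenvalues $0,\pm\omega$, with $\omega=2/\sqrt N$. Interpolating at these three values gives, for $X$ in this span,

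$$Xf(Z)=f(Z)X-f_{[1]}(Z)[Z,X]+\tfrac12f_{[2]}(Z)[Z,[Z,X]].$$

Here $f_{[1]}$ and $f_{[2]}$ are the first and second central difference quotients with step $\omega$. For $f(z)=e^{-itz^2}$ with $0\le t\le1$, all iterated difference quotients are polynomially bounded, uniformly in $N$. Iterating the identity bounds each Sobolev norm of $e^{-itZ^2}\psi$ by a higher Sobolev norm of $\psi$, uniformly in $N$. Together with (S7), this verifies (S5).

Duhamel's formula and interpolation then give $W_N\psi\to W\psi$ in $C^\infty$, where $W=\exp(-iK_{1-\cos}^2)$. Thus $W$ preserves reachability.

The operator $W$ is free-particle evolution in the coordinate $y=-\cot(\phi/2)$. Its kernel on even functions is proportional to $e^{i(y^2+y'^2)/4}\cos(yy'/2)$, which does not vanish identically in $y'$ for any finite $y$. It also preserves the value at $\phi=0$, since $K_{1-\cos}\psi$ vanishes there for every smooth $\psi$. The images of even flat functions therefore have no common zero on the circle.

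By compactness, finitely many of these images have no common zero. A generic complex combination of them vanishes nowhere, because a zero imposes two real conditions on a one-dimensional domain. This combination is even, so its phase has no winding. Starting from it, the phase and diffeomorphism argument of Step 2 reaches every normalized, smooth, positive even function.

*Step 4: optimization.* Take any $N$-spin state, with mean spin along $x$ and squeezed direction $z$. Let $\psi_m^2$ be the probability that $S_z=m$, with $\psi_m\ge0$. Since $S_+$ raises $m$ by one and has norm at most $(N+1)/2$, we have $|\langle S_x\rangle|\le\frac{N+1}2\sum_m\psi_m\psi_{m+1}$. Therefore

$$\xi^2_{\min}\ge\frac{N\,\mathcal C}{(N+1)^2},\qquad\mathcal C=\inf_{\|\psi\|=1}\frac{4\langle\hat m^2\rangle_\psi}{\langle\cos\phi\rangle_\psi^2}.$$

Taking nonnegative amplitudes and symmetrizing $\psi_m^2$ under $m\to-m$ cannot increase the ratio, by concavity. The infimum can thus be restricted to even $\psi$.

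For odd $N$, an even antiperiodic $H^1$ function vanishes at $\pi$. It is therefore an $H^1$ limit of even flat functions, which are reachable by Step 2. The trial function $\cos(\phi/2)+\frac16\cos(3\phi/2)$ gives $\mathcal C\le185/64<2.9$.

For even $N$, assign each product $\psi_m\psi_{m+1}$ to its index farther from zero. The Cauchy–Schwarz inequality gives $(\sum_m\psi_m\psi_{m+1})^2\le2\sum_mm^2\psi_m^2$, so $\mathcal C\ge2$. The functions $\psi\propto1+2\delta\cos\phi$, with $0<\delta<1/2$, are reachable by Step 3 and have ratio $2+4\delta^2$. Hence $\mathcal C=2$.

In both cases, reachable functions come arbitrarily close to $\mathcal C$, and (S6) gives (4). Choosing instead an even flat function concentrated near $\phi=\pm\pi/2$ gives the statement about Fisher information. This proves Theorem 2. ∎
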